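# Sharp gaps for the Hermitian rank in ideal powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Helal and Lebl found the least Hermitian rank of a nonzero real-analytic multiple $QP^d$, where $P$ has bidegree at most $(1,1)$. We find the next possible rank, for every $d$ and every $P$ of rank at least 3. In particular, we characterize equality in their theorem. We also prove a sequence of higher gaps, find the exact minimum over multipliers of rank at least $k$ when $\operatorname{rank}P\ge 2k^3d$, and extend their inequality to arbitrary real-analytic $P$.

## 1. Introduction

The *rank* of a complex-valued real-analytic germ $R$ on $\mathbb C^n$ is the least $r\le\infty$ such that $R=\sum_{i=1}^r f_i\overline{g_i}$ with $f_i,g_i$ holomorphic. Put
$$N(m,d)=\binom{m+d-1}{d},\qquad N(m,d)=0\ \text{ for } d<0.$$
Except in Theorem D and its proof, $P$ is a polynomial of bidegree at most $(1,1)$ and rank $m$, and $Q\not\equiv0$ is a real-analytic germ at a zero of $P$. Throughout, $d\ge1$.

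### Known results

Al Helal and Lebl [AL] proved
$$\operatorname{rank}QP^d\ge N(m,d)=\operatorname{rank}P^d. \tag{1}$$
This extends Huang's lemma [H] ($P=\|z\|^2$, $d=1$) and a theorem of D'Angelo and Lebl [DL] ($P=\|z\|^2$, all $d$). More is known when $d=1$ and $P$ is a Hermitian form.

* Xiao [X] showed that, for $m\ge3$, equality in Huang's lemma forces $\operatorname{rank}Q=1$. For nondegenerate forms of any signature, Gao [G1] reached this conclusion under the optimal hypothesis $\operatorname{rank}QP\le 2m-3$.
* Gao and Ng [GN] treated real polynomials $Q$ and forms $P$ with a $\tau$-dimensional kernel. They excluded ranks strictly between $km+2k(\tau+1)$ and $(k+1)(m-k)$. For bihomogeneous $Q$, their left endpoint is $km+2k\tau$.
* Gao [G2] proved $\operatorname{rank}QP\ge k(m-k+1)$ for nondegenerate $P$ and real bihomogeneous $Q$ of rank exactly $k<m$.

Wang, Yue and Zhou [WYZ] recently proved Ebenfelt's SOS conjecture. It gives larger gaps under the additional assumption that $Q\|z\|^2$ is a sum of squares. We make no positivity assumption. In this setting I know of no earlier gap theorem or characterization of equality for $d\ge2$.

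### New results

**Theorem A (the exact first gap).** Let $m\ge3$, and put
$$\Gamma_1=\sum_{j\ge0}N(m-2,d-2j),\qquad \Gamma_2=N(m-2,d+1).$$
If $\operatorname{rank}Q\ge2$, then
$$\operatorname{rank}QP^d\ \ge\ N(m,d)+\min(\Gamma_1,\Gamma_2).$$
For every $P$ and $d$, the bound is attained by a polynomial $Q$, which can be taken real if $P$ is real. In particular, equality holds in (1) if and only if $\operatorname{rank}Q=1$.

For $d=1$ the bound is Gao's $2m-2$. Both terms of the minimum are needed: $\Gamma_1$ is smaller for fixed $d$ and large $m$, while $\Gamma_2$ is smaller for fixed $m$ and large $d$. The hypothesis $m\ge3$ is necessary, because $(|z_1|^4-|z_2|^4)^d$ has rank $d+1$.

**Theorem B (higher gaps).** If $\operatorname{rank}Q\ge k$ and $1\le k\le (m+1)/2$, then
$$\operatorname{rank}QP^d\ \ge\ B_k:=\sum_{j=0}^{k-1}N(m-2j,d).$$
If $k\ge1$ and $k(k+1)d<m+d-1$, then
$$\operatorname{rank}QP^d\le kN(m,d)\iff\operatorname{rank}Q\le k,$$
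and $\operatorname{rank}QP^d$ never lies strictly between $kN(m,d)$ and $B_{k+1}$.

Even for $d=1$, this widens the gaps of [GN] for degenerate $P$ or non-bihomogeneous $Q$: the left endpoint becomes $km$.

**Theorem C (exact higher minima).** If $k\ge2$ and $m\ge 2k^3d$, then the minimum of $\operatorname{rank}QP^d$ over complex-valued $Q$ of rank at least $k$ is
$$T_k=\#\Big\{\alpha\in\mathbb Z_{\ge0}^m:\ |\alpha|=d+1,\ \ \sum_{i=1}^k(\alpha_i-\alpha_{k+i})\notin\{0,1\}\Big\}.$$

**Theorem D (no bidegree hypothesis).** Let $P$ be any real-analytic germ vanishing at $p$, and let $m$ be the rank of its Taylor polynomial of bidegree at most $(1,1)$ at $p$. Then $\operatorname{rank}QP^d\ge N(m,d)$ for every germ $Q\not\equiv0$ at $p$.

Suppose moreover that $m\ge3$ and
$$\operatorname{rank}QP^d<N(m,d)+N(m-2,d-1).$$
Then, near a generic nearby zero of the polarization of $P$, we have $QP^d=\rho^d$, where $\rho$ is a unit multiple of $P$ and has rank exactly $m$.

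For a defining function of a real hypersurface, $m$ is the Levi rank plus 2. We do not claim that the threshold $2k^3d$ or the gap in Theorem D is optimal.

**An application.** Suppose a holomorphic map $F$ sends a piece of a nondegenerate hyperquadric in $\mathbb C^n$, $n\ge2$, into a hyperquadric in $\mathbb C^{n'}$, with order of contact $d$. This means that the target's defining polynomial pulls back to $QP^d$ with $P\nmid Q$. Here $m=n+1$, and [AL] deduces $n'+1\ge N(m,d)$.

If $n'+1<N(m,d)+\min(\Gamma_1,\Gamma_2)$, then Theorem A gives $Q=f\bar g$. The span of $1,F_1,\dots,F_{n'}$ therefore contains $f$ times every polynomial of degree at most $d$. Thus a linear projection of $F$ is the $d$-th Veronese map.

**Methods.** The weights below come from [AL]. The main new tools are a Schur complement recursion, which lowers $m$ by two, and a count of weighted jets at a common zero of $P$ and $Q$. We use two classical theorems.

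* **Hurwitz–Weierstrass** [BM, Ch. IX]. A holomorphic function on a polydisc that is rational in each variable separately is rational.
* **Macaulay** [M]. Among spaces of forms of given degree and dimension, the lexicographic segment generates an ideal of least dimension in every higher degree.

## 2. Preliminaries

We polarize, and work with holomorphic germs $R(x,\xi)$ in independent variables, at arbitrary base points. On a product of balls, put
$$V(R)=\operatorname{span}\{R(\cdot,\xi)\},\qquad W(R)=\operatorname{span}\{R(x,\cdot)\}.$$
The rank of $R$ equals $\dim V(R)$, $\dim W(R)$, and the rank of the Taylor coefficient matrix at any point. We use the following standard facts (see [AL]).

* Rank is unchanged by moving the base point, by separate coordinate changes in $x$ and $\xi$, and by multiplication by a nonzero $f(x)g(\xi)$.
* Rank does not increase under separate holomorphic substitutions in $x$ and $\xi$.
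* Rank is subadditive, submultiplicative, and lower semicontinuous under coefficientwise limits.

For $x=(z,w)$ and $\xi=(\zeta,\eta)$ in $\mathbb C^{m-2}\times\mathbb C$, set
$$H=w+\eta+z\cdot\zeta .$$
This is the pairing $X\cdot\Xi$ on $\mathbb C^m$ in the charts $X=(1,z,w)$, $\Xi=(\eta,\zeta,1)$. Write $q^\perp=\{x:H(x,q)=0\}$ and $p^\perp=\{\xi:H(p,\xi)=0\}$.

We can *recenter* at any zero $(z_0,w_0;\zeta_0,\eta_0)$ of $H$, since $H$ is preserved by
$$(z,w)\mapsto(z+z_0,\ w+w_0-z\cdot\zeta_0),\qquad(\zeta,\eta)\mapsto(\zeta+\zeta_0,\ \eta+\eta_0-z_0\cdot\zeta).$$

Give $z,\zeta$ weight 1 and $w,\eta$ weight 2. Let $\operatorname{in}R$ be the part of $R$ of lowest weight. Let $S_j$ be the space of polynomials in $x$ of degree at most $j$, so that $\dim S_j=N(m,j)$.

**Lemma 1.** Let $R(x,s;\xi,\sigma)$ be a germ at $0$ of rank at least $k$, where $k$ is finite and $x,\xi$ are nonempty sets of variables. There are polynomial substitutions $s=O(|x|^2)$ and $\sigma=O(|\xi|^2)$ after which the rank is still at least $k$.

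*Proof.* List the variables $(x,s)$ as $y_1,\dots,y_n$, with $y_1=x_1$. Order monomials lexicographically, with the last variable most significant. Choose $k$ elements of $V(R)$ with distinct lowest monomials, and an integer $L\ge2$ exceeding all exponents in those monomials.

On the curve $y_i=t^{L^{i-1}}$, these elements have distinct finite vanishing orders, so they are independent. The curve lies in a graph $s=s(x)$ of the required kind. Restrict to this graph and repeat the argument for $W$. ∎

**Lemma 2.** If $m\ge2$ and $\operatorname{rank}Q\ge k$, there is a germ $\tilde Q$ at $0\in\mathbb C^{m-1}\times\mathbb C^{m-1}$ with $\operatorname{rank}\tilde Q\ge k$ and $\operatorname{rank}\tilde QH^d\le\operatorname{rank}QP^d$.

*Proof.* Write $P=a(x)\cdot b(\xi)$, where each of $a,b$ has $m$ linearly independent affine components. The sets $\{a=0\}$ and $\{b=0\}$ are empty or have codimension $m\ge2$. We may therefore move to a nearby zero $(p,q)$ of $P$ with $a(p)\ne0$ and $b(q)\ne0$.

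The projectivized maps $[a]$ and $[b]$ are submersions there. Choose dual bases with $a(p)=e_1$ and $b(q)=e_m$. Then $P=a_1b_mH$ in suitable local coordinates $(z,w,s)$ and $(\zeta,\eta,\sigma)$. Remove the factor $a_1b_m$ and apply Lemma 1 to $Q$. ∎

For a series $E$, let $E^{>d}$ denote the sum of its terms of degree greater than $d$ in both $x$ and $\xi$.

**Lemma 3.** Let $R=H^d+E$, where every term of $E$ has weight greater than $2d$. Let $A$ be the matrix of coefficients of $x^\alpha\xi^\beta$ in $R$ with $|\alpha|,|\beta|\le d$.

(a) The matrix $A$ is invertible.

(b) If $E\ne0$, then $\operatorname{rank}R\ge N(m,d)+\operatorname{rank}\,(\operatorname{in}E)^{>d}$.

(c) If $R=QH^d$ with $Q(0,0)=1$, then
$$\operatorname{rank}R\ge N(m,d)+\operatorname{rank}\big(Q^\flat\,(z\cdot\zeta)^d\big),$$
where $Q^\flat=\big(Q(x,\xi)-Q(x,0)Q(0,\xi)\big)\big|_{w=\eta=0}$.

*Proof.* (a) The polynomial $H^d$ pairs $z^\gamma w^j$ only with $\zeta^\gamma\eta^{d-|\gamma|-j}$, and the coefficient is nonzero. So its matrix $A_0$ is invertible. Put
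$$R_t=t^{-2d}R(tz,t^2w;t\zeta,t^2\eta).$$
The corresponding block $A_t$ has entries $t^{\operatorname{wt}\alpha+\operatorname{wt}\beta-2d}A_{\alpha\beta}$ and tends to $A_0$ as $t\to0$. Hence $A$ is invertible. Moreover,
$$t^{2d-\operatorname{wt}\alpha-\operatorname{wt}\beta}(A^{-1})_{\beta\alpha}\longrightarrow(A_0^{-1})_{\beta\alpha}.$$
It follows that
$$(A^{-1})_{\beta\alpha}=(A_0^{-1})_{\beta\alpha}\quad\text{whenever }\operatorname{wt}\alpha+\operatorname{wt}\beta\ge2d. \tag{2}$$

(b) Write $R=\sum r_\beta(x)\xi^\beta=\sum x^\alpha r'_\alpha(\xi)$. The Schur complement of $A$ is
$$\Sigma(R)=R-\sum_{|\alpha|,|\beta|\le d}r_\beta(x)(A^{-1})_{\beta\alpha}r'_\alpha(\xi). \tag{3}$$
Block elimination gives $\operatorname{rank}R=N(m,d)+\operatorname{rank}\Sigma(R)$.

Let $\operatorname{in}E$ have weight $2d+e$, where $e\ge1$. The off-diagonal blocks of $R_t$ are $O(t^e)$. Hence $t^{-e}\Sigma(R_t)\to(\operatorname{in}E)^{>d}$ coefficientwise, and (b) follows by semicontinuity.

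(c) On $w=0$, the polynomial $H$ is homogeneous linear in $\xi$. So, on $w=0$, we have $r_\beta=0$ for $|\beta|<d$. For $|\beta|=d$, the function $r_\beta$ equals $Q(x,0)$ times the corresponding coefficient of $H^d$. The symmetric statements hold for $r'_\alpha$ on $\eta=0$.

Thus, on $w=\eta=0$, only terms with $|\alpha|=|\beta|=d$ contribute to the sum in (3), and (2) applies to them. The sum is therefore $Q(x,0)Q(0,\xi)$ times the corresponding sum for $H^d$. The latter equals $H^d$, since $\Sigma(H^d)=0$. Hence
$$\Sigma(R)\big|_{w=\eta=0}=Q^\flat\,(z\cdot\zeta)^d. \qquad ∎$$

Lemmas 2 and 3(a) recover (1) in polarized form: write $Q=Q'H^j$ with $H\nmid Q'$, and recenter at a point where $Q'\ne0$.

**Examples.** Write $P=X\cdot\Xi$, with $X=a(x)$ and $\Xi=b(\xi)$ as in Lemma 2. For an $m\times m$ matrix $C$, put
$$Q_C=CX\cdot\Xi,\qquad D_C=\sum_i(CX)_i\,\partial/\partial X_i.$$
Then $(d+1)Q_CP^d=D_C(X\cdot\Xi)^{d+1}$. The substitutions $X=a(x)$ and $\Xi=b(\xi)$ are injective on forms of each degree. Therefore $\operatorname{rank}Q_C=\operatorname{rank}C$, and
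$$\operatorname{rank}Q_CP^d=\operatorname{rank}\big(D_C\text{ on forms of degree }d+1\big). \tag{4}$$

## 3. Proof of Theorem A

Write $N=N(m,d)$, and let $M$ be the number of monomials in $(z,w)$ of weight at most $d$. The generating function of $M$ in $d$ is $(1-t)^{1-m}(1-t^2)^{-1}$. Multiplying it by $1+t$ and by $1-t$ gives the generating functions of $N$ and $\Gamma_1$, respectively. Hence
$$2M=N+\Gamma_1 .$$

### Sharpness

For $C=\operatorname{diag}(c)$, the rank in (4) is the number of $\alpha$ with $|\alpha|=d+1$ and $c\cdot\alpha\ne0$.

Take $c=(1,-1,0,\dots,0)$. The indices with $\alpha_1>\alpha_2$ correspond to solutions of $2\alpha_2+\alpha_3+\dots+\alpha_m\le d$. So the rank is $2M=N+\Gamma_1$.

Take $c=(-d,1,\dots,1)$. Now $c\cdot\alpha=0$ exactly when $\alpha_1=1$. So the rank is $N(m,d+1)-N(m-1,d)=N+\Gamma_2$.

If $P$ is real, write $P=\sum\pm|a_i|^2$. Both multipliers are then real.

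### The lower bound

By Lemma 2, take $P=H$. Put $R=QH^d$, $V=V(R)$ and $r=\dim V$. Assume $\operatorname{rank}Q\ge2$ and $r<N+\Gamma_1$. We must prove $r\ge N+\Gamma_2$.

Since $\Gamma_1\le\sum_{i\le d}N(m-2,i)=N(m-1,d)$, we have
$$r<N+N(m-1,d)\le N(m,d+1). \tag{5}$$
By (1), no nonzero multiple of $H^{d+1}$ has rank at most $r$. In particular, $H\nmid Q$.

**Step 1: a generic hyperplane determines an element of $V$ up to scale.**

Let $K(\xi)\subset V$ consist of the functions vanishing to order at least $d$ on $\xi^\perp$. It is defined by the vanishing of all Taylor coefficients in $z$ of
$$(\partial_w^jv)(z,-\eta-z\cdot\zeta),\qquad j<d.$$
These equations are linear in $v$ and holomorphic in $\xi$. After recentering and scaling, we may assume that $K$ is a holomorphic vector bundle near $0$ and that $Q(0,0)=1$. The function $R(\cdot,\xi)$ is a nonvanishing section of $K$. We claim that $\dim K(\xi)=1$.

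Otherwise, a second independent section gives $R_2=uR$ with $V(R_2)\subset V$. Here $u$ is holomorphic near $0$ and is not a function of $\xi$ alone.

Suppose $u(\cdot,\xi)$ is constant on $\xi^\perp$ for all small $\xi$, with value $c(\xi)$. Then $R_2-c(\xi)R$ is a nonzero multiple of $H^{d+1}$ of rank at most $r$, which is impossible.

We may therefore recenter and rescale so that $\ell(z)=\partial_zu(0,0)\cdot z$ is nonzero. Replace $R_2$ by $R_2-u(0,\xi)R$. Then
$$\operatorname{in}R=H^d,\qquad\operatorname{in}R_2=\ell(z)H^d.$$
Every nonzero coefficient of a monomial $\xi^\beta$ in these two polynomials is the initial form of an element of $V$. The initial forms of elements of $V$ span a space of dimension $r$. This space thus contains $S_d+\ell S_d$, whose dimension is $N+N(m-1,d)$. That contradicts (5) and proves the claim.

**Step 2: reduction to a polynomial $Q$.**

We prove rationality along hyperplanes, a classical strategy for sphere maps (compare [F]). Write $R=\sum_{i=1}^rf_i(x)g_i(\xi)$, with $g_1(0)\ne0$.

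Fix a small $p=(z_p,w_p)$. For small $\xi\in p^\perp$, the space $K(\xi)$ is defined by the vanishing of the Taylor coefficients at $z_p$ of
$$(\partial_w^jv)\big(z,\ w_p-(z-z_p)\cdot\zeta\big),\qquad j<d.$$
These coefficients are polynomials in $\zeta$. By Step 1, the solution space is spanned by $\sum g_i(\xi)f_i$. Cramer's rule shows that each $g_i/g_1$ is rational on $p^\perp$.

Since $m\ge3$, the vectors $e_1,\dots,e_{m-2},\,e_1+\varepsilon e_{m-1}$ form a basis of $\xi$-space. Fix a small $\varepsilon\ne0$. A line through a small point $(\zeta,\eta)$ in one of these directions lies in $p^\perp$ for the small point $p=(z,-\eta-z\cdot\zeta)$. Here $z=0$ for the first $m-2$ directions, and $z=-\varepsilon e_1$ for the last.

By the Hurwitz–Weierstrass theorem, the ratios $g_i/g_1$ are rational. By symmetry, so are the ratios $f_i/f_1$. Clearing denominators gives $R=f(x)g(\xi)R_1$, with $f,g$ meromorphic and $R_1$ a polynomial.

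The factor $fg$ is a unit at a generic point of $\{H=0\}$, and $H$ is irreducible. Hence $H^d$ divides $R_1$. Removing $fg$ changes neither $\operatorname{rank}Q$ nor $\operatorname{rank}R$, so we may assume $Q$ is a polynomial.

Now bihomogenize $Q$ and work on
$$Z=\{X\cdot\Xi=0\}\subset\mathbb P^{m-1}\times\mathbb P^{m-1}.$$
Both projections make $Z$ a $\mathbb P^{m-2}$-bundle. The group $GL_m$ preserves the pairing and acts transitively on $Z$. So any point of $Z$ can be taken as the origin of our charts.

Call a point of either factor $\mathbb P^{m-1}$ *good* if $Q$ is not identically zero on the fibre of $Z$ over it. Since $H\nmid Q$, the bad points form a proper algebraic subset of each factor.

**Step 3: $Q$ has no zero $(p,q)\in Z$ with both $p$ and $q$ good.**

Suppose $(p,q)$ is such a zero. Choose $(p,q')\in Z$ with $Q(p,q')\ne0$. By Lemma 3(a) at $(p,q')$, the space $V$ surjects onto the $d$-jets at $p$. This property is independent of the affine chart. Likewise, $W(R)$ surjects onto the $d$-jets at $q$.

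In charts centered at $(p,q)$, write $R=\mathbf f(x)\cdot\mathbf g(\xi)$, with $\mathbf f,\mathbf g$ valued in $\mathbb C^r$. The Taylor coefficients $\mathbf f_\alpha$ with $|\alpha|\le d$ are linearly independent, and so are the $\mathbf g_\beta$ with $|\beta|\le d$. In particular, the spaces
$$\operatorname{span}\{\mathbf f_\alpha:\operatorname{wt}\alpha\le d\},\qquad\operatorname{span}\{\mathbf g_\beta:\operatorname{wt}\beta\le d\}$$
both have dimension $M$.

Since $Q(p,q)=0$, every term of $R$ has weight at least $2d+1$. The two spaces are therefore orthogonal for the bilinear dot product on $\mathbb C^r$. This gives $r\ge2M=N+\Gamma_1$, a contradiction.

**Step 4: conclusion.**

By Step 3, each irreducible component of the zero divisor of $Q|_Z$ lies over the bad set in one factor. By dimension, it is the full preimage of an irreducible hypersurface in that factor.

Consequently, there are forms $\varphi(X)$ and $\psi(\Xi)$ such that $Q/(\varphi\psi)$ restricts to a nowhere vanishing holomorphic section of some $\mathcal O(a,b)|_Z$. Restricting to the fibres, which have dimension $m-2\ge1$, gives $a=b=0$. The section is thus constant, and we may take it to be 1.

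Since $\operatorname{rank}Q\ge2$, we have $Q\ne\varphi\psi$. At a generic point of $Z$ it follows that
$$R/(\varphi\psi)=H^d+UH^{d+j},\qquad j\ge1,\quad U(0,0)\ne0.$$
The restriction of $(H^{d+j})^{>d}$ to $w=\eta=0$ is $(z\cdot\zeta)^{d+j}$. Lemma 3(b) now gives
$$r\ge N+N(m-2,d+j)\ge N+\Gamma_2. \qquad ∎$$

## 4. Proof of Theorem B

We need a hyperplane restriction statement, similar to those used in [GN], for hyperplanes through a fixed point.

**Lemma 4.** Let $F$ be a space of germs at $0\in\mathbb C^{m-1}$ with $\dim F\le m-2$. There are arbitrarily small $\zeta$ for which restriction to $\{w+z\cdot\zeta=0\}$ is injective on $F$.

*Proof.* Otherwise the kernel is nonzero for all small $\zeta$. Near a generic $\zeta_0$ it has a nonzero holomorphic section. This section is a germ at $(0,\zeta_0)$, of rank at most $m-2$, divisible by $w+z\cdot\zeta$. That polynomial has rank $m-1$ and vanishes at $(0,\zeta_0)$. This contradicts (1). ∎

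We prove the inequality of Theorem B by induction on $k$, for all $P$ at once. The case $k=1$ is (1). The case $(m,k)=(3,2)$ follows from Theorem A. In the remaining cases $m\ge4$, so $k\le m-2$.

By Lemma 2, take $P=H$. If $H\mid Q$, then (1) gives
$$\operatorname{rank}QH^d\ge N(m,d+1)=\sum_{i=1}^mN(i,d)\ge B_k.$$
Otherwise, recenter so that $Q(0,0)\ne0$.

Apply Lemma 4 to a $k$-dimensional subspace of $V(Q)$. We obtain a small $q$ with $H(0,q)=0$ such that $Q|_{x\in q^\perp}$ has rank at least $k$.

Next apply Lemma 4 at $(0,q)$, with the two sets of variables interchanged, to a $k$-dimensional subspace of $W(Q|_{x\in q^\perp})$. We obtain a small $p\in q^\perp$ such that $Q|_{q^\perp\times p^\perp}$ has rank at least $k$.

Recenter at $(p,q)$ and normalize $Q(0,0)=1$. Then $q^\perp\times p^\perp=\{w=\eta=0\}$, so $\operatorname{rank}Q^\flat\ge k-1$. The polynomial $z\cdot\zeta$ has rank $m-2$ and vanishes at the origin, and $k-1\le(m-1)/2$. Lemma 3(c) and the induction hypothesis give
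$$\operatorname{rank}QH^d\ge N(m,d)+\sum_{j=0}^{k-2}N(m-2-2j,d)=B_k.$$

For the remaining assertions, count monomials that avoid $i$ given variables:
$$N(m-i,j)\ge N(m,j)-iN(m,j-1). \tag{6}$$
If $k(k+1)d<m+d-1$, then $m\ge2k+1$, and (6) gives
$$B_{k+1}\ge N(m,d)\Big(k+1-\frac{k(k+1)d}{m+d-1}\Big)>kN(m,d).$$
On the other hand, $\operatorname{rank}Q\le k$ implies $\operatorname{rank}QP^d\le kN(m,d)$. ∎

## 5. Proof of Theorem C

Call a space $F$ of germs on $\mathbb C^{m-1}$ *linear* if $F=hL$, with $h$ meromorphic and $L\subset S_1$. We identify $S_1$ with the linear forms in $X$.

**Lemma 5.** Let $\dim F=k$, and let $s(F)$ be the dimension of the kernel of the multiplication map $S_1\otimes F\to S_1F$. Then $s(F)\le\binom k2$, and equality implies that $F$ is linear.

*Proof.* A kernel element is a function $\sigma(x,y)$, affine in $x$, with $\sigma(x,\cdot)\in F$ and $\sigma(x,x)=0$. Let $p$ be a point that is not a common zero of $F$, and put $F_p=\{f\in F:f(p)=0\}$. Then $\sigma(p,\cdot)\in F_p$.

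If $\sigma(p,\cdot)=0$, differentiating $\sigma(x,x)=0$ at $p$ shows that the affine function $\sigma(\cdot,p)$ is zero. This means $\sigma\in S_1\otimes F_p$. Therefore
$$s(F)\le k-1+s(F_p).$$
The inequality follows by induction. If equality holds for $F$, it holds for every $F_p$, so every $F_p$ is linear by induction. It remains to deduce that $F$ is linear.

For $k=1$ there is nothing to prove. For $k=2$, a nonzero relation $\ell_1f_1+\ell_2f_2=0$ gives the conclusion.

For $k=3$, choose a basis $f_1,f_2,f_3$ dual to three point evaluations. Every ratio $f_i/f_j$ with $i\ne j$ is then a nonconstant quotient of linear forms. Write $f_i/f_3=\ell_i/\ell_i'$ for $i=1,2$. A factor must cancel in $f_1/f_2$, so either $\ell_1'\propto\ell_2'$ or $\ell_1\propto\ell_2$.

In the first case $F$ is linear. In the second, $F=h\operatorname{span}(1/\lambda_1,1/\lambda_2,1/\lambda_3)$, with pairwise nonproportional linear forms $\lambda_i$. A relation $\sum a_i/\lambda_i=0$ with $a_i\in S_1$ forces $a_i=c_i\lambda_i$ and $\sum c_i=0$. This gives $s(F)=2$, contrary to equality.

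For $k\ge4$, take distinct subspaces $F_p=hL$ and $F_{p'}=h'L'$. Their intersection contains independent elements $h\ell_i=h'\ell_i'$, $i=1,2$. Unique factorization in $\ell_1\ell_2'=\ell_2\ell_1'$ gives $\ell_1\propto\ell_1'$. Hence $h\propto h'$ and $F=h(L+L')$. ∎

We now prove Theorem C. Write $N_j=N(m,j)$.

**The value $T_k$ is attained.** Let $C_0$ be the matrix with
$$D_{C_0}=\sum_{i=1}^kX_i\,\partial/\partial X_{k+i}.$$
It has rank $k$ and square zero. The operator $D_{C_0}$ is the raising operator of an $\mathfrak{sl}_2$-action in which $X^\alpha$ has weight $\sum_{i\le k}(\alpha_i-\alpha_{k+i})$. The dimension of its kernel is the sum of the multiplicities of the weights 0 and 1. By (4), $\operatorname{rank}Q_{C_0}P^d=T_k$. In particular, $T_k\le kN_d$.

We also need a finer estimate. Let $t_i$ be the rank of $D_{C_0}$ on forms of degree $i$ in $X_1,\dots,X_{2k}$. Then
$$t_i\le kN(2k,i-1)-k(k-1)N(2k,i-2)+2k^2(k-1)N(2k,i-3).$$
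For $i=0,1,2$, this follows from $t_0=0$, $t_1=k$ and $t_2=k(k+1)$. For $i\ge3$, use $t_i\le kN(2k,i-1)$ and $N(2k,i-2)\le2kN(2k,i-3)$. Multiplying by $N(m-2k,d+1-i)$ and summing over $i$ gives
$$T_k\le kN_d-k(k-1)N_{d-1}+2k^2(k-1)N_{d-2}. \tag{7}$$

**The lower bound.** By Lemma 2, take $P=H$. If $\operatorname{rank}Q>k$, Theorem B gives $\operatorname{rank}QH^d>kN_d\ge T_k$. So assume $\operatorname{rank}Q=k$, and put $F=V(Q)$ and $G=W(Q)$.

*Case 1: $F$ and $G$ are both linear.* After removing a factor $f(x)g(\xi)$, we have $Q=Q_C$ with $\operatorname{rank}C=k$. Since $m\ge2k$, there is a $k$-dimensional subspace $U$ meeting both $\ker C$ and $\operatorname{im}C$ trivially. Choose a projection $\pi$ onto $U$ with $\pi C=0$. For $g_t=t\pi+(I-\pi)$,
$$t\,g_tCg_t^{-1}\longrightarrow C\pi\qquad(t\to0).$$
The limit has rank $k$ and square zero, so it is conjugate to $C_0$. By (4) and semicontinuity, $\operatorname{rank}QH^d\ge T_k$.

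*Case 2: one of them, say $F$, is not linear.* We combine Sylvester's inequality with Macaulay's theorem, as Gao does for $d=1$ in [G2].

The function $QH^d$ is the image, under the two multiplication maps, of a nondegenerate tensor in $(S_d\otimes F)\otimes(S_d\otimes G)$. Sylvester's rank inequality gives
$$\operatorname{rank}QH^d\ge\dim S_dF+\dim S_dG-kN_d.$$
Macaulay's theorem applies to spaces of germs, by passing to lowest monomials and homogenizing. Comparison with the ideal $(X_1,\dots,X_k)$ gives
$$\dim S_dG\ge\mu:=\sum_{i=0}^{k-1}N(m-i,d).$$
By Lemma 5, $\dim S_1F\ge km-\binom k2+1$. This number is the dimension of the quadratic part of the lexicographic ideal $(X_1,\dots,X_k,X_{k+1}^2)$. Applying Macaulay's theorem to $S_1F$ gives
$$\dim S_dF\ge\mu+N(m-k,d-1).$$
Using (6), we obtain
$$\operatorname{rank}QH^d\ge kN_d-k(k-1)N_{d-1}+N_{d-1}-kN_{d-2}.$$
Finally, $m\ge2k^3d$ implies $N_{d-1}\ge2k^3N_{d-2}$. By (7), the right side is at least $T_k$. ∎

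## 6. Proof of Theorem D

The assertion is trivial for $m\le1$, so let $m\ge2$. Near the base point, the matrix
$$J(P)=\begin{pmatrix}P&P_\xi\\ P_x&P_{x\xi}\end{pmatrix}$$
has rank at least $m$.

Neither $P_x$ nor $P_\xi$ vanishes identically on a smooth open piece $Y$ of $\{P=0\}$. Indeed, suppose $P_x=0$ on $Y$. Then the first column of $J(P)$ vanishes on $Y$, and the remaining block annihilates every $\xi$-direction tangent to $Y$. These directions form a subspace of codimension at most one, so $\operatorname{rank}J(P)\le1$, a contradiction. The case of $P_\xi$ is symmetric.

Move to a generic point of $Y$. There $P_x\ne0$, $P_\xi\ne0$, and $Q=UP^j$ with $U$ a unit and $j\ge0$. Put $e=d+j$ and $\rho=U^{1/e}P$, so that $QP^d=\rho^e$. At a zero, multiplication by a unit changes $J$ by invertible row and column operations. Thus $m':=\operatorname{rank}J(\rho)\ge m$ at this point.

**Claim.** We have $\operatorname{rank}\rho^e\ge N(m',e)$. If $m'\ge3$ and $\operatorname{rank}\rho>m'$, then
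$$\operatorname{rank}\rho^e\ge N(m',e)+N(m'-2,e-1).$$

The claim immediately gives the first assertion of the theorem. For $m\ge3$, both $N(m+1,d)$ and $N(m,d+1)$ are at least $N(m,d)+N(m-2,d-1)$. The hypothesis of the second assertion therefore forces $m'=m$ and $e=d$, and then $\operatorname{rank}\rho=m$.

*Proof of the claim.* Choose linear coordinates in which the linear part of $\rho$ is $w+\eta$ and its mixed quadratic part on $w=\eta=0$ is $z\cdot\zeta$, with $z,\zeta\in\mathbb C^{m'-2}$. Eliminate the other variables by Lemma 1. This preserves the invertible coefficient block indexed by $(1,z,w)$ and $(1,\zeta,\eta)$. It also preserves the inequality $\operatorname{rank}\rho>m'$, if that holds.

Taking the Schur complement of this block, as in (3), gives
$$\rho=a(x)\cdot b(\xi)+\rho_1.$$
Here $a,b$ are $\mathbb C^{m'}$-valued, their 1-jet matrices are invertible, and $a(0)\cdot b(0)=0$. Every term of $\rho_1$ has degree at least 2 in both $x$ and $\xi$. Also, $\rho_1\ne0$ if $\operatorname{rank}\rho>m'$.

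Use $[a]$ and $[b]$ as local coordinates and remove a unit $f(x)g(\xi)$, as in Lemma 2. This gives $\rho=H+\rho_1$, where $\rho_1$ has the same properties. Since $\rho_1$ has weighted order at least 4, Lemma 3(a) proves the first part of the claim.

Suppose $m'\ge3$ and $\rho_1\ne0$, and put $E=\rho^e-H^e$. Then $\operatorname{in}E=eH^{e-1}\operatorname{in}\rho_1$. Its part of highest total degree is
$$e\,(z\cdot\zeta)^{e-1}\,\Theta,$$
where $\Theta\ne0$ is the part of highest total degree of $\operatorname{in}\rho_1$. Every term of this product has degree greater than $e$ in both $x$ and $\xi$. So it is also the part of highest total degree of $(\operatorname{in}E)^{>e}$.

By scaling and semicontinuity, passing to the part of highest total degree does not increase rank. By (1), or trivially if $e=1$, the product has rank at least $N(m'-2,e-1)$. Lemma 3(b) completes the proof. ∎
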